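\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\U}{\mathcal U}
\newcommand{\lines}{\int_{\mathcal L}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{Gathering without symmetry: convergence to a ball in the congested Keller--Segel system in every dimension}
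\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the congested Keller--Segel system
\begin{align*}
  \begin{cases}
    \partial_t u=\Delta p-\nabla\cdot(u\nabla v),\qquad -\Delta v=u,\\
    0\le u\le 1,\quad p\ge 0,\quad p(1-u)=0,
  \end{cases}
\end{align*}
in $\R^n$, $n\ge2$. Craig, Kim and Yao proved that planar patch solutions converge to a disk and left higher dimensions open.
We show that, in every dimension and without any symmetry assumption, each weak solution with finite second moment converges to the characteristic function of a ball.

The proof rests on the sharp inequality
\begin{align*}
  \int_{\R^n}u|\nabla v|^2\le\frac{1}{2n|\mathbb S^{n-1}|}\int_{\R^n}\int_{\R^n}\frac{u(x)u(y)}{|x-y|^{n-2}}\dd x\dd y
  \qquad\text{for $0\le u\le1$},
\end{align*}
which we obtain from mass accumulation functions along lines and which makes the second moment a Lyapunov functional.
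If $n\in\{2,3\}$ and the initial data have compact support, then both the density and its support converge exponentially fast.
For $n\ge4$, the same holds for such data sufficiently close to a ball.
\end{abstract}

\section{Introduction}
This paper is concerned with the large-time behaviour of solutions to
\begin{align}\label{prob}
  \begin{cases}
    \partial_t u=\Delta p-\nabla\cdot(u\nabla v),\quad \nabla v=\nabla G*u & \text{in $\R^n\times(0,\infty)$},\\
    0\le u\le1,\quad p\ge0,\quad p(1-u)=0 & \text{in $\R^n\times(0,\infty)$},\\
    u(\cdot,0)=u_0 & \text{in $\R^n$},
  \end{cases}
\end{align}
where $n\ge2$ and $G$ is the fundamental solution of $-\Delta$.
Here a population $u$ is attracted by its own signal $v$ but cannot be packed beyond density one, and the pressure $p$ enforces this constraint.
For patches $u(\cdot,t)=\one_{\Omega(t)}$, the system becomes a Hele-Shaw problem: $-\Delta p=1$ in $\Omega(t)$, $p=0$ on $\partial\Omega(t)$, and the boundary moves with normal velocity $\partial_\nu(v-p)$.

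The model was introduced by Craig, Kim and Yao \cite{CKY} as the Wasserstein gradient flow of
\begin{align*}
  E(u)\defs-\frac12\int_{\R^n}u\,(G*u)
\end{align*}
under the constraint $u\le1$; see also \cite{Craig} and the survey \cite{CCY}.
It is the limit $m\to\infty$ of the degenerate Keller--Segel equation
\begin{align}\label{prob:m}
  \partial_t u=\Delta u^m-\nabla\cdot(u\nabla v)
\end{align}
(\cite{CT}, \cite{HLP}).
Balls minimize $E$ among admissible densities of given mass, so one expects every solution to converge to a ball.

For $n=2$ and patches, this is proved in \cite{CKY}, with an algebraic rate for the energy.
The case $n\ge3$ was left open there, and the obstacle is confinement.
As $G$ vanishes at infinity, an energy bound does not keep the population from falling apart into pieces which drift away from each other.
The natural substitute is the virial identity
\begin{align}\label{eq:virial}
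  \ddt\int_{\R^n}|x|^2u=2n\int_{\R^n}p-W(u),
  \qquad
  W(u)\defs\frac1{\omega_n}\int_{\R^n}\int_{\R^n}\frac{u(x)u(y)}{|x-y|^{n-2}}\dd x\dd y,
\end{align}
where $\omega_n\defs|\mathbb S^{n-1}|$.
In the plane, $W(u)$ only depends on the mass, and Talenti's comparison theorem \cite{Talenti} shows that the right-hand side is nonpositive.
For $n\ge3$, both $\int p$ and $W(u)$ are largest for the ball, so that rearrangement does not decide the sign.

The same lack of confinement restricts the convergence theorem for \eqref{prob:m} in \cite{CHVY} to the plane, while radially symmetric solutions in higher dimensions are treated in \cite{KY}.
For other interaction kernels we refer to \cite{Shu1}, \cite{Shu2}, \cite{Deng1}, \cite{Deng2}, and for a related model with saturating mobility to \cite{PR}.
Also under radial symmetry, it is known that taxis can keep the support of solutions to degenerate Keller--Segel systems localized (\cite{SW}),
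and Fuest and Heihoff \cite{FH} showed that the support initially shrinks if the density is flat enough at its outer edge.

\paragraph{Main result.}
Let $B\defs B_1(0)$. If $(u,p)$ solves \eqref{prob}, then so does $(u(x_0+Rx,t),R^{-2}p(x_0+Rx,t))$. It is therefore no restriction to assume
\begin{align}\label{eq:init}
  0\le u_0\le1,\qquad \int_{\R^n}u_0=|B|,\qquad \int_{\R^n}xu_0=0,\qquad \int_{\R^n}|x|^2u_0<\infty .
\end{align}
For such densities we set
\begin{align}\label{eq:delta}
  \delta(u)\defs\int_{\R^n}|x|^2(u-\one_B)=\int_{\R^n}\big||x|^2-1\big|\,|u-\one_B|.
\end{align}
Our first theorem settles the convergence problem in all dimensions.

\begin{theorem}\label{th:main}
  Let $n\ge2$, let $u_0$ satisfy \eqref{eq:init} and let $(u,p)$ be any weak solution of \eqref{prob} in the sense of Definition~\ref{def:weak}.
  Then $t\mapsto\int_{\R^n}|x|^2u(\cdot,t)$ is nonincreasing and
  \begin{align}\label{eq:conv}
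    u(\cdot,t)\to\one_B\qquad\text{in $L^q(\R^n)$ for all $q\in[1,\infty)$ as $t\to\infty$}.
  \end{align}
  Moreover, there is $C>0$, depending only on $n$ and $\delta(u_0)$, such that
  \begin{align}\label{eq:int_rate}
    \int_0^\infty\|u(\cdot,t)-\one_B\|_{L^1(\R^n)}^n\dd t\le C
  \end{align}
  and, if $n\ge3$,
  \begin{align}\label{eq:energy_rate}
    0\le E(u(\cdot,t))-E(\one_B)\le Ct^{-\frac2n}\qquad\text{for all $t>0$}.
  \end{align}
\end{theorem}

The second theorem concerns compactly supported data. By $d_H$ we denote the Hausdorff distance.

\begin{theorem}\label{th:exp}
  For each $n\ge2$ there are $c_\star>0$ and $\lambda>0$ with the following property.
  Let $u_0$ satisfy \eqref{eq:init} and suppose that for some $a\ge2$,
  \begin{align}\label{eq:cond}
    \supp u_0\subseteq\ol{B_a(0)}\qquad\text{and}\qquad\delta(u_0)\le c_\star a^{2-\frac{n(n-2)}2}.
  \end{align}
  Then there is $C>0$ such that every weak solution of \eqref{prob} fulfils $\supp u(\cdot,t)\subseteq\ol{B_{5a/4}(0)}$ and
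  \begin{align}\label{eq:exp}
    \|u(\cdot,t)-\one_B\|_{L^1(\R^n)}+d_H\big(\supp u(\cdot,t),\ol B\big)\le Ce^{-\lambda t}
    \qquad\text{for all $t\ge0$}.
  \end{align}
  If $n\in\{2,3\}$, then every compactly supported $u_0$ with \eqref{eq:init} satisfies \eqref{eq:cond} for large $a$.
\end{theorem}

\begin{remark}
  We compare these statements with the convergence theorem of \cite{CKY}.
  \begin{enumerate}
    \item Theorem~\ref{th:main} removes the restriction $n=2$. It also covers data which are not patches or have unbounded support.
    \item Already in the plane, Theorem~\ref{th:exp} improves the algebraic rate to an exponential one, and it adds convergence of the support.
    \item For $n\ge4$, condition \eqref{eq:cond} is a smallness assumption. We do not know whether \eqref{eq:exp} holds for all compactly supported data in these dimensions. We make no claim that our rates are optimal.
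  \end{enumerate}
\end{remark}

\begin{remark}
  Let $\Omega\subset\R^n$ be open and bounded, let $\tau\in W_0^{1,2}(\Omega)$ solve $-\Delta\tau=1$, and let $v=G*\one_\Omega$.
  Since $\int_\Omega|\nabla\tau|^2=\int_\Omega\tau=\int_\Omega\nabla\tau\cdot\nabla v$, Lemma~\ref{lm:identity} below yields
  \begin{align*}
    \int_\Omega\tau\le\int_\Omega|\nabla v|^2\le\frac1{2n\omega_n}\int_\Omega\int_\Omega\frac{\mathrm dx\dd y}{|x-y|^{n-2}},
  \end{align*}
  with equality for balls. For $n=2$, the outer inequality is Saint-Venant's. For $n\ge3$ it is stronger than Saint-Venant's, by Riesz's rearrangement inequality, and we are not aware of a reference for it.
\end{remark}

\paragraph{Strategy of our proof.}
The argument in \cite{FH} has two steps.
First, the mass accumulation function of J\"ager and Luckhaus \cite{JL} turns the nonlocal drift of a radial solution into a local expression.
Second, comparing the accumulated mass with a travelling power-type profile shows that the pull of the interior mass makes a flat edge retreat.
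The first part of our proof resembles the former step, and the second part, which controls the support in Theorem~\ref{th:exp}, adapts the latter to solutions without symmetry.

For the first part, we accumulate mass along every ray and let
\begin{align*}
  w_e(x)\defs\int_0^\infty u(x+re)\dd r,\qquad x\in\R^n,\ e\in\mathbb S^{n-1}.
\end{align*}
Then $\nabla v(x)$ is the average of $e\,w_e(x)$ over all directions, and $W(u)$ is the average of $\int w_ew_{-e}$.
On a single line, $w_{-e}$ is a primitive of $u$, so the relevant integrals can be computed exactly.
This shows that
\begin{align}\label{eq:defA}
  A(u)\defs W(u)-2n\int_{\R^n}u|\nabla v|^2
\end{align}
is a sum of two nonnegative terms, and it turns \eqref{eq:virial} into
\begin{align}\label{eq:lyap}
  \ddt\delta(u)=-A(u)-2n\int_{\R^n}u|\nabla v-\nabla p|^2 .
\end{align}
The two terms also measure how far $x+n\nabla v$ is from being constant where $u>0$, which lets us bound the distance to the ball by $A(u)$.

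For the second part, we show that the pressure in a region carrying little mass is small.
The mass outside a ball then stays below a profile of the form $C(r_1-\theta t-r)_+^{3n}$.
As no comparison principle is at hand, we verify this ordering by an iteration of Stampacchia type.

Several auxiliary ideas come from elsewhere.
Integration over lines is classical (\cite{Santalo}), and chord lengths were used for sharp inequalities by Croke \cite{Croke} and for Hardy inequalities by Davies \cite{Davies}.
Lemma~\ref{lm:korn} contains an elementary relative of nonlocal Korn inequalities (\cite{Mengesha}).
The maximality argument in Lemma~\ref{lm:compl} is known from crowd motion models (\cite{MRS}, \cite{DM}).

\paragraph{Plan of the paper.}
Section~\ref{sec:weak} collects properties of weak solutions, and Section~\ref{sec:mass} establishes \eqref{eq:lyap}.
In Section~\ref{sec:stab} we estimate the distance to the ball by $A(u)$.
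Section~\ref{sec:cmp} contains the comparison with a retreating profile, and the two theorems are proved in Section~\ref{sec:proof}.

\paragraph{Notation.}
We fix $n\ge2$. Spatial integrals without a domain are taken over $\R^n$.
Let $\U$ be the set of Borel functions $u\colon\R^n\to[0,1]$ with $0<M(u)\le|B|$ and $I(u)<\infty$, where $M(u)\defs\int u$ and $I(u)\defs\int|x|^2u$.
We always write $\nabla v=\nabla G*u$, with $\nabla G(x)=-\frac{x}{\omega_n|x|^n}$.
The bathtub principle gives
\begin{align}\label{eq:gradv}
  |\nabla G|*u\le\big(M(u)/|B|\big)^{\frac1n}
\end{align}
for all integrable $u$ with values in $[0,1]$. In particular, $|\nabla v|\le1$ for $u\in\U$.
Unless stated otherwise, $C$ denotes positive constants depending only on $n$.

\section{Weak solutions and their pressure}\label{sec:weak}
We use the usual weak formulation of density-constrained flows.

\begin{definition}\label{def:weak}
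  Let $u_0$ satisfy \eqref{eq:init}. A \emph{weak solution} of \eqref{prob} consists of a measurable function $u\colon\R^n\times[0,\infty)\to[0,1]$, for which $\int u(\cdot,t)$ is locally bounded in $t$, and a nonnegative function $p\in L^2_{\loc}([0,\infty);W^{1,2}(\R^n))$ such that $p(1-u)=0$ a.e.\ and
  \begin{align}\label{eq:weak}
    \int u(\cdot,t)\varphi-\int u_0\varphi=\int_0^t\int(u\nabla v-\nabla p)\cdot\nabla\varphi
    \qquad\text{for all $\varphi\in C_c^\infty(\R^n)$ and $t\ge0$}.
  \end{align}
\end{definition}

This is the formulation to which the minimizing movement scheme leads (cf.\ \cite{MRS}), and also the one obtained from \eqref{prob:m} as $m\to\infty$; see \cite{HLP} for existence and uniqueness when $n\ge3$.
Our arguments do not depend on how a solution was constructed.
From now on we fix a weak solution and write $u(t)$ for $u(\cdot,t)$.

As $\nabla p=0$ a.e.\ in $\{p=0\}$, the flux in \eqref{eq:weak} equals $ub$ with $b\defs\nabla v-\nabla p$. We let $D(t)\defs\int u|b|^2$ and begin by enlarging the class of test functions.

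\begin{lemma}\label{lm:test}
  For all $t\ge0$ we have $u(t)\in\U$, $M(u(t))=|B|$ and $\int xu(t)=0$.
  The function $t\mapsto\int u\varphi$ is absolutely continuous on $[t_1,t_2]\subset[0,\infty)$ with
  \begin{align}\label{eq:test}
    \ddt\int u\varphi=\int u\,(\partial_t\varphi+b\cdot\nabla\varphi)
  \end{align}
  whenever $\varphi\in W^{1,2}(\R^n)$ is independent of time, or $\varphi\in C^1(\R^n\times[t_1,t_2])$ and $(|\nabla\varphi|+|\partial_t\varphi|)/(1+|x|)$ is bounded.
\end{lemma}
\begin{proof}
  By \eqref{eq:gradv}, $D\in L^1_{\loc}([0,\infty))$, so that $ub\in L^2_{\loc}([0,\infty);L^1(\R^n)\cap L^2(\R^n))$.
  By density and cutting off, \eqref{eq:weak} therefore extends to $\varphi\in W^{1,2}(\R^n)$ and to bounded $\varphi\in C^1(\R^n)$ with bounded gradient.
  In particular, mass is conserved.

  The functions $\varphi_k\defs|x|^2/(1+|x|^2/k)$ satisfy $|\nabla\varphi_k|^2\le4\varphi_k$, whence $\ddt\int u\varphi_k\le\int u\varphi_k+D$.
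  Gr\"onwall's lemma and monotone convergence show that $I(u(t))$ is locally bounded.
  Thus $(1+|x|)ub\in L^1_{\loc}([0,\infty);L^1(\R^n))$, and \eqref{eq:test} follows for the second class by cutting off and mollifying.
  Finally, $\int u\nabla v=0$ because $\nabla G$ is odd, and $\int\nabla p=0$ because $p(t)\in W^{1,2}(\R^n)$ vanishes outside a set of finite measure and hence lies in $W^{1,1}(\R^n)$.
  So the centre of mass is conserved.
\end{proof}

The density cannot grow where it is saturated. This identifies the equation solved by the pressure.

\begin{lemma}\label{lm:compl}
  For a.e.\ $t>0$ we have $-\Delta p\le1$ in $\mathcal D'(\R^n)$ as well as
  \begin{align}\label{eq:compl}
    \int|\nabla p|^2=\int\nabla p\cdot\nabla v=\int p
    \qquad\text{and}\qquad
    D=\int u|\nabla v|^2-\int p=\int ub\cdot\nabla v .
  \end{align}
\end{lemma}
\begin{proof}
  Let $t>0$ be a Lebesgue point of $ub\colon(0,\infty)\to L^2(\R^n)$ at which $0\le p(t)\in W^{1,2}(\R^n)$ and $p(t)(1-u(t))=0$.
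  Let $0\le q\in W^{1,2}(\R^n)$ satisfy $q(1-u(t))=0$. Then $q\in W^{1,1}(\R^n)$ and $\nabla q=u(t)\nabla q$.
  The function $s\mapsto\int u(s)q$ is differentiable at $t$ and attains its maximum $\int q$ there. Hence $\int ub\cdot\nabla q=0$ at time $t$, that is,
  \begin{align*}
    \int\nabla p\cdot\nabla q=\int\nabla v\cdot\nabla q=\int uq=\int q .
  \end{align*}
  The choice $q=p$ gives \eqref{eq:compl}.
  For $0\le\varphi\in C_c^\infty(\R^n)$ and $\eps>0$, the choice $q=\varphi\min\{p/\eps,1\}$ gives $\int\min\{p/\eps,1\}\nabla p\cdot\nabla\varphi\le\int\varphi$, and we let $\eps\searrow0$.
\end{proof}

As a consequence, the pressure in an outer region is superlinearly small in terms of the mass
\begin{align*}
  m(r,t)\defs\int_{|x|>r}u(\cdot,t)
\end{align*}
which has accumulated there.

\begin{lemma}\label{lm:pressure}
  For a.e.\ $t>0$ and all $r,s>0$,
  \begin{align*}
    \int_{|x|>r+s}p(\cdot,t)\le C(1+s^{-2})\,m(r,t)^{1+\frac2n}.
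  \end{align*}
\end{lemma}
\begin{proof}
  Since $p+\frac{|\cdot-x|^2}{2n}$ is subharmonic by Lemma~\ref{lm:compl}, we have
  \begin{align}\label{eq:mean}
    p(x)\le\frac1{|B_d|}\int_{B_d(x)}p+\frac{d^2}8
    \qquad\text{for a.e.\ $x\in\R^n$ and all $d>0$}.
  \end{align}
  Thus $p(\cdot,t)$ is bounded. As $|\{p>0\}|\le|B|$, the choice $d=2^{1/n}$ shows $\|p\|_{L^\infty}\le\frac12\|p\|_{L^\infty}+\frac14$, so $p\le1$.

  The set $\{p>0\}\cap\{|x|>r\}$ has measure at most $m\defs m(r,t)$, so we may assume $m>0$.
  Define $d$ by $|B_d|=2m$ and let $P(\rho)\defs\operatorname{ess\,sup}_{|x|>\rho}p$.
  By \eqref{eq:mean}, $P(\rho+d)\le\frac12P(\rho)+\frac{d^2}8$ for all $\rho\ge r$. Iterating this $\lfloor s/d\rfloor$ times yields
  \begin{align*}
    P(r+s)\le2^{1-s/d}+\frac{d^2}4\le C(1+s^{-2})d^2 .
  \end{align*}
  It remains to multiply by $m$.
\end{proof}

\section{Mass accumulation functions along lines}\label{sec:mass}
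In the first two lemmata of this section and in Section~\ref{sec:stab}, $u$ denotes an arbitrary element of $\U$.

Let $\sigma$ be the normalized surface measure on $\mathbb S^{n-1}$.
We parametrize oriented lines by $s\mapsto z+se$ with $e\in\mathbb S^{n-1}$ and $z\in e^\perp$, and abbreviate $\lines(\dots)\defs\int_{\mathbb S^{n-1}}\int_{e^\perp}(\dots)\dd z\dd\sigma(e)$.
Introducing polar coordinates for $y-x$ shows that
\begin{align}\label{eq:pairs}
  \frac1{\omega_n}\iint\frac{H(x,y)}{|x-y|^{n-1}}\dd x\dd y=\lines\iint_{s<s'}H(z+se,z+s'e)\dd s\dd s'
\end{align}
for all Borel functions $H\ge0$. We set
\begin{align*}
  w_e(x)\defs\int_0^\infty u(x+re)\dd r,\qquad
  g_e\defs\frac{w_e-w_{-e}}2,\qquad
  \eps_e\defs g_e-n\,e\cdot\nabla v .
\end{align*}
On a given line, we write
\begin{align*}
  f(s)\defs u(z+se),\qquad \mu\defs\int_\R f,\qquad F(s)\defs\int_{-\infty}^sf,\qquad \eps(s)\defs\eps_e(z+se).
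\end{align*}
For a.e.\ line $\mu$ is finite, and then $w_{-e}=F$, $w_e=\mu-F$ and $g_e=\frac\mu2-F$ on this line.
We also need the empty length $V(s,s')\defs\int_s^{s'}(1-f)$ between two points, and the nonnegative quantities
\begin{align*}
  \Gamma\defs\iint_{s<s'}V(s,s')f(s)f(s')\dd s\dd s'
  \qquad\text{and}\qquad
  \Theta\defs\int_\R f\eps^2 .
\end{align*}
As in the radial setting, accumulating mass makes the drift explicit.

\begin{lemma}\label{lm:line}
  We have
  \begin{align}\label{eq:drift}
    \nabla v(x)=\int_{\mathbb S^{n-1}}e\,g_e(x)\dd\sigma(e)\qquad\text{for all $x\in\R^n$},
  \end{align}
  and on a.e.\ line,
  \begin{align}\label{eq:line}
    \int_\R fg_e^2=\frac{\mu^3}{12}
    \qquad\text{and}\qquad
    \iint_{s<s'}(s'-s)f(s)f(s')\dd s\dd s'=\Gamma+\frac{\mu^3}6 .
  \end{align}
\end{lemma}
\begin{proof}
  In polar coordinates, $\nabla v(x)=\frac1{\omega_n}\int\frac{y-x}{|y-x|^n}u(y)\dd y=\int e\,w_e(x)\dd\sigma(e)$, and \eqref{eq:drift} follows upon replacing $e$ by $-e$.
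  Since $F'=f$, we have $\int_\R fg_e^2=\int_0^\mu(\frac\mu2-\xi)^2\dd\xi=\frac{\mu^3}{12}$.
  Finally, $s'-s=V(s,s')+F(s')-F(s)$ and $\iint_{0<\xi<\xi'<\mu}(\xi'-\xi)\dd\xi\dd\xi'=\frac{\mu^3}6$.
\end{proof}

Averaging these identities over all lines gives the inequality on which everything else is built.

\begin{lemma}\label{lm:identity}
  The quantity $A(u)$ from \eqref{eq:defA} satisfies
  \begin{align}\label{eq:identity}
    A(u)=\lines(\Gamma+2\Theta)\ge0 .
  \end{align}
\end{lemma}
\begin{proof}
  We note that $W(u)<\infty$, since $u$ is bounded and integrable. By \eqref{eq:pairs} and \eqref{eq:line},
  \begin{align*}
    W(u)=\lines\Big(\Gamma+\frac{\mu^3}6\Big)=\lines\Gamma+2\int u\int_{\mathbb S^{n-1}}g_e^2\dd\sigma(e)\dd x .
  \end{align*}
  Using \eqref{eq:drift} and $\int(e\cdot\xi)^2\dd\sigma(e)=\frac{|\xi|^2}n$, we find that at a.e.\ point of $\{u>0\}$,
  \begin{align*}
    \int_{\mathbb S^{n-1}}\eps_e^2\dd\sigma=\int_{\mathbb S^{n-1}}g_e^2\dd\sigma-2n|\nabla v|^2+n|\nabla v|^2 .
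  \end{align*}
  Therefore $W(u)=\lines(\Gamma+2\Theta)+2n\int u|\nabla v|^2$.
\end{proof}

For solutions, this determines the sign in the virial identity. We record that symmetrizing in $x$ and $y$ gives
\begin{align}\label{eq:sym}
  \int u\,x_j\partial_iv=-\frac1{2\omega_n}\iint\frac{(x_i-y_i)(x_j-y_j)}{|x-y|^n}u(x)u(y)\dd x\dd y,
  \qquad\text{so that}\qquad
  2\int u\,x\cdot\nabla v=-W(u).
\end{align}

\begin{lemma}\label{lm:lyap}
  For the weak solution fixed in Section~\ref{sec:weak}, \eqref{eq:lyap} holds for a.e.\ $t>0$.
  In particular, $\delta(u(t))$ is nonincreasing and $\int_0^\infty A(u(t))\dd t\le\delta(u_0)$.
\end{lemma}
\begin{proof}
  Taking $\varphi=|x|^2$ in \eqref{eq:test}, and using \eqref{eq:sym} and $\int x\cdot\nabla p=-n\int p$, we obtain \eqref{eq:virial}.
  By \eqref{eq:compl}, $\int p=\int u|\nabla v|^2-D$, which gives \eqref{eq:lyap}.
  The remaining claims follow from Lemma~\ref{lm:identity} and $\delta\ge0$.
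\end{proof}

\section{Stability estimates}\label{sec:stab}
We next show that $A(u)$ can only be small if $u$ is close to a ball.
Let $B^M$ be the ball of volume $M$ centred at the origin.
Riesz's rearrangement inequality and the bathtub principle (\cite[Theorems~3.7 and~1.14]{LL}) assert that $\one_{B^M}$ maximizes $W$ among densities of mass $M$ with values in $[0,1]$.
Its field equals $-\frac xn$ in $B^M$, so \eqref{eq:sym} shows
\begin{align}\label{eq:riesz}
  W(u)\le W(\one_{B^M})=\frac2nI(\one_{B^M})\qquad\text{for $M=M(u)$}.
\end{align}

\subsection{Case of bounded support}
For a ball, the field $x+n\nabla v$ is constant on the support and equals the centre. In general, $A(u)$ controls its oscillation along every line, and this is enough.

\begin{lemma}\label{lm:korn}
  Let $u\in\U$ have mass $M$ and centre of mass $\bar x$, and let $u$ vanish outside a ball of radius $L$. Then
  \begin{align*}
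    \int|x-\bar x|^2u-I(\one_{B^M})\le C\Big(\frac{L^n}M\Big)^3A(u).
  \end{align*}
\end{lemma}
\begin{proof}
  We may assume $\bar x=0$. Let $Y(x)\defs x+n\nabla v(x)$, so that $\int uY=0$.
  By \eqref{eq:sym}, \eqref{eq:defA} and \eqref{eq:riesz},
  \begin{align}\label{eq:korn0}
    \int u|Y|^2=I(u)-nW(u)+\frac n2\big(W(u)-A(u)\big)\ge I(u)-I(\one_{B^M})-\frac n2A(u).
  \end{align}
  Since $L^n/M\ge1/|B|$, it suffices to bound $\int u|Y|^2$. To this end, we estimate
  \begin{align*}
    Q\defs\iint\big((Y(y)-Y(x))\cdot(y-x)\big)^2u(x)u(y)\dd x\dd y
  \end{align*}
  from both sides.

  Let $x=z+se$ and $y=z+s'e$ with $s<s'$. As $n\,e\cdot\nabla v=\frac\mu2-F-\eps$ on this line,
  \begin{align*}
    e\cdot(Y(y)-Y(x))=s'-s-F(s')+F(s)+\eps(s)-\eps(s')=V(s,s')+\eps(s)-\eps(s').
  \end{align*}
  If $f(s)f(s')>0$, then $V(s,s')\le s'-s\le2L$. Also $\mu\le2L$. Hence \eqref{eq:pairs} and \eqref{eq:identity} yield
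  \begin{align}\label{eq:korn1}
    Q\le3\omega_n(2L)^{n+1}\lines(2L\Gamma+\mu\Theta)\le3\omega_n(2L)^{n+2}A(u).
  \end{align}

  On the other hand,
  \begin{align*}
    (Y(y)-Y(x))\cdot(y-x)=\big[Y(x)\cdot x+Y(y)\cdot y\big]-\big[Y(x)\cdot y+Y(y)\cdot x\big].
  \end{align*}
  Because $\int ux=\int uY=0$, the two brackets are orthogonal with respect to $u(x)u(y)\dd x\dd y$.
  With $\Sigma_{ij}\defs\int ux_ix_j$ and $N_{ij}\defs\int uY_ix_j$, keeping only the second bracket gives
  \begin{align*}
    Q\ge2\int u\,Y\cdot\Sigma Y+2\sum_{i,j}N_{ij}N_{ji}\ge2\int u\,Y\cdot\Sigma Y,
  \end{align*}
  since $N$ is symmetric by \eqref{eq:sym}.
  For a unit vector $e$ and $\rho\defs\frac14M(2L)^{1-n}$, the slab $\{|x\cdot e|\le\rho\}$ carries mass at most $2\rho(2L)^{n-1}=\frac M2$.
  Thus $e\cdot\Sigma e\ge\frac M2\rho^2=\frac1{32}M^3(2L)^{2-2n}$, and \eqref{eq:korn1} implies
  $\int u|Y|^2\le48\,\omega_n(2L)^{3n}M^{-3}A(u)$.
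  Together with \eqref{eq:korn0}, this proves the claim.
\end{proof}

\subsection{Case of finite second moment}
If two points of the support are far apart, then the line through them either is mostly empty between them or carries a large mass. Either alternative is detected by $A(u)$.

\begin{lemma}\label{lm:far}
  Let $u\in\U$ and $\ell\defs14n$. Then
  \begin{align*}
    \frac1{\omega_n}\iint_{|x-y|>\ell}\frac{u(x)u(y)}{|x-y|^{n-2}}\dd x\dd y\le4A(u).
  \end{align*}
\end{lemma}
\begin{proof}
  By \eqref{eq:pairs}, the left-hand side equals $\lines X$ with $X\defs\iint_{s'-s>\ell}(s'-s)f(s)f(s')\dd s\dd s'$.
  If $\mu\le\frac\ell2$, then $V(s,s')\ge s'-s-\mu\ge\frac{s'-s}2$ whenever $s'-s>\ell$, so that $X\le2\Gamma$.
  If $\mu>\frac\ell2=7n$, then $|\nabla v|\le1$ and \eqref{eq:line} give
  \begin{align*}
    \sqrt\Theta\ge\sqrt{\mu^3/12}-n\sqrt\mu\ge\tfrac12\sqrt{\mu^3/12},
  \end{align*}
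  so that $X\le\Gamma+\frac{\mu^3}6\le\Gamma+8\Theta$. In both cases $X\le4(\Gamma+2\Theta)$, and we conclude by \eqref{eq:identity}.
\end{proof}

This allows us to cut off the tail and apply Lemma~\ref{lm:korn}. For $u\in\U$ with $M(u)=|B|$, we use the truncated version
\begin{align*}
  \eta(u)\defs\int\psi\,(u-\one_B)=\int|\psi|\,|u-\one_B|,\qquad\psi(x)\defs\min\{|x|^2-1,1\},
\end{align*}
of \eqref{eq:delta}. Since $|\{|\psi|<s\}|\le Cs$ for $s\in(0,1]$, we have $\|u-\one_B\|_{L^1}\le Cs+\eta(u)/s$ for these $s$. As also $\eta(u)\le2|B|$, it follows that
\begin{align}\label{eq:L1}
  \|u-\one_B\|_{L^1}^2\le C\eta(u)\le C\delta(u).
\end{align}

\begin{lemma}\label{lm:stab}
  For each $I_0>0$ there is $K=K(n,I_0)>0$ such that all $u\in\U$ with $M(u)=|B|$, $\int xu=0$ and $I(u)\le I_0$ satisfy
  \begin{align*}
    \eta(u)\le KA(u)^{\frac2n}.
  \end{align*}
\end{lemma}
\begin{proof}
  The constants $K_i$ below depend only on $n$ and $I_0$.
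  Let $L_0\defs(2I_0/|B|)^{1/2}$, so that $B_{L_0}(0)$ carries at least half of the mass. Let $L\defs L_0+\ell$ and $m\defs\int_{|x|>L}u$.
  For $|x|>L$ and $|y|\le L_0$ we have $\ell<|x-y|\le2|x|$. Hence Lemma~\ref{lm:far} gives $\int_{|x|>L}|x|^{2-n}u\le CA(u)$, and by H\"older's inequality,
  \begin{align}\label{eq:tail}
    m\le\Big(\int_{|x|>L}|x|^{2-n}u\Big)^{\frac2n}I_0^{1-\frac2n}\le K_1A(u)^{\frac2n}.
  \end{align}

  Let $\tilde u\defs u\one_{B_L(0)}$ have mass $\tilde M\ge\frac{|B|}2$, centre of mass $\tilde x$ and field $\nabla\tilde v$. By \eqref{eq:gradv} and Fubini's theorem,
  \begin{align*}
    \int u|\nabla v|^2-\int\tilde u|\nabla\tilde v|^2\le m+2\int\tilde u\,\big(|\nabla G|*(u-\tilde u)\big)\le3m .
  \end{align*}
  Since $W(\tilde u)\le W(u)$, this shows $A(\tilde u)\le A(u)+6nm$.
  Moreover, $\tilde M\tilde x=-\int_{|x|>L}xu$ implies $\tilde M|\tilde x|^2\le2mI_0/|B|$.
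  Lemma~\ref{lm:korn} and $I(\one_{B^{\tilde M}})\le I(\one_B)$ now yield
  \begin{align*}
    I(\tilde u)=\int|x-\tilde x|^2\tilde u+\tilde M|\tilde x|^2\le I(\one_B)+K_2\big(A(u)+m\big).
  \end{align*}
  Finally, $\int\psi u\le I(\tilde u)-\tilde M+m$ and $\int_B\psi=I(\one_B)-|B|$, so that $\eta(u)\le I(\tilde u)-I(\one_B)+2m$.
  The claim follows from \eqref{eq:tail}, because $A(u)\le W(u)\le C$ by \eqref{eq:riesz}.
\end{proof}

\section{Comparison with a retreating profile}\label{sec:cmp}
We return to the weak solution and turn to its support. It is convenient to integrate the outer mass $m(r,t)$ twice and to work with
\begin{align*}
  Z(r,t)\defs\frac12\int(|x|-r)_+^2\,u(x,t)\dd x .
\end{align*}
This function is nonincreasing in $r$. By \eqref{eq:delta} and Chebyshev's inequality,
\begin{align}\label{eq:Z}
  Z(r,t)\le\delta(u(t))\quad\text{and}\quad m(r+s,t)\le\frac{2Z(r,t)}{s^2}
  \qquad\text{for all $r\ge1$ and $s>0$}.
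\end{align}
As in \cite{FH}, the interior mass pulls inwards with a definite speed. Along a radius which retreats no faster than this, only the pressure can create a tail.

\begin{lemma}\label{lm:ode}
  Let $a\ge1$ and $\theta\defs\theta(a)\defs\frac1{2n}(6a)^{1-n}$. Suppose that on some time interval, $r(t)\in[1,2a]$ satisfies $r'\equiv-\theta$ and $m(r(t),t)\le\frac{|B|}2$. Then a.e.\ on this interval,
  \begin{align*}
    \ddt Z(r(t),t)\le\frac{2\theta}aZ(r(t),t)+n\int_{|x|>r(t)}p .
  \end{align*}
\end{lemma}
\begin{proof}
  We use $\varphi\defs\frac12(|x|-r(t))_+^2$ in \eqref{eq:test} and write $r=r(t)$.
  Then $\partial_t\varphi=\theta(|x|-r)_+$ and
  \begin{align*}
    -\int\nabla p\cdot\nabla\varphi=\int p\Delta\varphi\le n\int_{|x|>r}p .
  \end{align*}
  Since $\varphi$ is convex in $x$, the integrand in
  \begin{align*}
    \int u\nabla v\cdot\nabla\varphi=-\frac1{2\omega_n}\iint\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^n}u(x)u(y)\dd x\dd y
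  \end{align*}
  is nonnegative. We keep only the pairs separated by the sphere of radius $r$.
  For $|y|\le r<|x|$ we have $2x\cdot(x-y)\ge|x-y|^2$ and $|x-y|\le2|x|$, so that $\frac{x\cdot(x-y)}{|x|\,|x-y|^n}\ge(2|x|)^{1-n}$.
  As the mass in $B_r(0)$ is at least $\frac{|B|}2=\frac{\omega_n}{2n}$, we obtain
  \begin{align*}
    \int u\,(\partial_t\varphi+\nabla v\cdot\nabla\varphi)\le\int u\,(|x|-r)_+\Big(\theta-\frac{(2|x|)^{1-n}}{2n}\Big).
  \end{align*}
  The last factor is nonpositive for $|x|\le3a$, while $|x|-r\ge a$ for $|x|>3a$. The right-hand side is thus at most $\frac\theta a\int u(|x|-r)_+^2$.
\end{proof}

We can now show that $Z$ stays below a travelling profile proportional to $(a+h-\theta(t-t_0)-r)_+^{3n}$, which we check on a dyadic sequence of radii approaching its front.

\begin{lemma}\label{lm:retreat}
  There is $c_1=c_1(n)>0$ such that the following holds. Let $t_0\ge0$, $a>1$ and $0<h\le\frac{a-1}2$, and let $\theta=\theta(a)$. If $\supp u(t_0)\subseteq\ol{B_a(0)}$ and
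  \begin{align}\label{eq:small}
    \frac{a^{n-1}}h\Big(1+\frac1{h^2}\Big)\Big(\frac{\delta(u(t_0))}{h^2}\Big)^{\frac2n}\le c_1,
  \end{align}
  then
  \begin{align*}
    \supp u(t)\subseteq\ol{B_{a+h-\theta(t-t_0)}(0)}\qquad\text{for all $t\in J\defs\big[t_0,t_0+\tfrac{2h}\theta\big]$}.
  \end{align*}
  In particular, the support lies in $\ol{B_{a+h}(0)}$ throughout $J$ and in $\ol{B_{a-h}(0)}$ at the end of $J$.
\end{lemma}
\begin{proof}
  Let $\Lambda\defs a^{n-1}h^{-1}(1+h^{-2})\ge1$ and $\zeta\defs\delta(u(t_0))/h^2$, so that \eqref{eq:small} reads $\Lambda\zeta^{2/n}\le c_1$.
  For small $c_1$, this ensures $32\zeta\le\frac{|B|}2$. For integers $j\ge0$ and $t\in J$, we set
  \begin{align*}
    \rho_j(t)\defs a+(1-2^{-j})h-\theta(t-t_0)\in[1,2a]
    \qquad\text{and}\qquad
    \zeta_j\defs h^{-2}\sup_{t\in J}Z(\rho_j(t),t).
  \end{align*}
  We claim that
  \begin{align}\label{eq:induction}
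    \zeta_j\le8^{-nj}\zeta\qquad\text{for all $j\ge0$}.
  \end{align}
  For $j=0$, this follows from \eqref{eq:Z} and Lemma~\ref{lm:lyap}.

  Assume \eqref{eq:induction} for some $j$, and let $s_j\defs2^{-j-2}h$, so that $\rho_{j+1}=\rho_j+2s_j$. By \eqref{eq:Z},
  \begin{align*}
    m(\rho_{j+1}(t),t)\le m(\rho_j(t)+s_j,t)\le32\cdot4^j\zeta_j\le\frac{|B|}2
    \qquad\text{for all $t\in J$}.
  \end{align*}
  Thus Lemma~\ref{lm:ode} applies to $\rho_{j+1}$, and Lemma~\ref{lm:pressure} with $r=\rho_j(t)+s_j$ and $s=s_j$ gives
  \begin{align*}
    \int_{|x|>\rho_{j+1}(t)}p\le C(1+h^{-2})\,64^j\zeta_j^{1+\frac2n}\qquad\text{for a.e.\ $t\in J$}.
  \end{align*}
  Since $Z(\rho_{j+1}(t_0),t_0)=0$, $\frac{2\theta}a|J|\le2$ and $|J|\le Ca^{n-1}h$, Gr\"onwall's lemma shows that
  \begin{align*}
    \zeta_{j+1}\le C\Lambda\,64^j\zeta_j^{1+\frac2n}\le C\Lambda\zeta^{\frac2n}\,8^{-nj}\zeta\le Cc_18^{-nj}\zeta .
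  \end{align*}
  If $c_1$ is so small that $Cc_1\le8^{-n}$, this closes the induction.
  Letting $j\to\infty$ in \eqref{eq:induction}, we find $Z(a+h-\theta(t-t_0),t)=0$ for all $t\in J$.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:exp}}\label{sec:proof}
The first theorem follows by combining the Lyapunov identity with the stability estimate for general densities.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The second moment is nonincreasing by Lemma~\ref{lm:lyap}. Hence Lemma~\ref{lm:stab} applies to each $u(t)$ with $I_0\defs I(u_0)$, and
  \begin{align}\label{eq:eta_int}
    \int_0^\infty\eta(u(t))^{\frac n2}\dd t\le K^{\frac n2}\int_0^\infty A(u(t))\dd t\le K^{\frac n2}\delta(u_0).
  \end{align}
  In view of \eqref{eq:L1}, this proves \eqref{eq:int_rate}.
  By \eqref{eq:compl} and \eqref{eq:gradv}, $D\le|B|$ and thus $\int u|b|\le|B|$.
  Testing with $\psi-1\in W^{1,2}(\R^n)$ in \eqref{eq:test} therefore shows that $t\mapsto\eta(u(t))$ is Lipschitz continuous on $[0,\infty)$.
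  So \eqref{eq:eta_int} forces $\eta(u(t))\to0$, and \eqref{eq:conv} follows from \eqref{eq:L1} and $0\le u\le1$.

  Now let $n\ge3$. Then $E=-\frac{W}{2(n-2)}$, and the lower bound in \eqref{eq:energy_rate} is \eqref{eq:riesz}.
  For $s<t$, the test function $v(s)+v(t)$ gives
  \begin{align*}
    E(u(t))-E(u(s))=-\frac12\int_s^t\int(ub)(\tau)\cdot\big(\nabla v(s)+\nabla v(t)\big)\dd\tau,
  \end{align*}
  so that $E(u(\cdot))$ is Lipschitz continuous.
  By \eqref{eq:weak}, $u$ is weakly continuous in time with values in $L^q(\R^n)$ for all $q\in(1,\infty)$. Hence $\nabla v(x,\cdot)$ is continuous for each $x$.
  Dividing by $t-s$ and letting $s\nearrow t$ at Lebesgue points of $ub\colon(0,\infty)\to L^1(\R^n)$, we obtain $\ddt E(u)=-\int ub\cdot\nabla v=-D\le0$ from \eqref{eq:compl}.

  Let $v_B\defs G*\one_B$ and let $v_1$ be its value on $\partial B$.
  The function $v_1-v_B$ equals $\frac{|x|^2-1}{2n}$ in $B$ and $\frac{1-|x|^{2-n}}{n(n-2)}$ outside $B$. It thus has the sign of $\psi$, and $|v_1-v_B|\le|\psi|$.
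  Since $G$ is positive definite and $\int(u-\one_B)=0$,
  \begin{align*}
    E(u)-E(\one_B)\le-\int v_B(u-\one_B)=\int(v_1-v_B)(u-\one_B)\le\eta(u).
  \end{align*}
  By monotonicity of the energy and \eqref{eq:eta_int}, we conclude that $t\,(E(u(t))-E(\one_B))^{\frac n2}\le K^{\frac n2}\delta(u_0)$ for all $t>0$.
\end{proof}

For the second theorem we use Lemma~\ref{lm:retreat} twice, first with large steps to trap the support and then with small steps to move it towards the ball.

\begin{proof}[Proof of Theorem~\ref{th:exp}]
  We abbreviate $\delta(t)\defs\delta(u(t))$ and first take $h=\frac a4$, which is admissible since $a\ge2$.
  Then $1+h^{-2}\le5$, and the left-hand side of \eqref{eq:small} is at most $C(\delta(0)\,a^{\frac{n(n-2)}2-2})^{\frac2n}$ for every $t_0\ge0$.
  For small $c_\star=c_\star(n)$, condition \eqref{eq:cond} hence implies \eqref{eq:small}.
  Applying Lemma~\ref{lm:retreat} on consecutive intervals of length $2h/\theta(a)$ shows that
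  \begin{align*}
    \supp u(t)\subseteq\ol{B_{5a/4}(0)}\qquad\text{for all $t\ge0$}.
  \end{align*}
  Lemma~\ref{lm:lyap} and Lemma~\ref{lm:korn} now give $\delta'\le-C^{-1}a^{-3n}\delta$, so that $\delta(t)\to0$ exponentially fast.
  If $\delta$ vanishes at some time, then $u=\one_B$ from then on. We may thus assume $\delta>0$.

  Next we fix $K_1=K_1(n,a)$ with $2(2a)^{n-1}K_1^{-3-\frac4n}\le c_1$ and consider any $t_0$ so large that
  \begin{align*}
    h\defs K_1\delta(t_0)^{\frac2{3n+4}}\le\frac13 .
  \end{align*}
  With this $h$, condition \eqref{eq:small} holds at all times from $t_0$ on and for all radii in $[1+2h,2a]$ in place of $a$.
  We apply Lemma~\ref{lm:retreat} successively with the radii $2a,2a-h,2a-2h,\dots$, as long as these are at least $1+2h$.
  There are at most $2a/h$ such steps, each lasting at most $2h/\theta(2a)$.
  After a time of at most $T_1\defs4a/\theta(2a)$, the support therefore lies in $\ol{B_{1+2h}(0)}$.
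  From then on we apply the lemma repeatedly with the radius $1+2h$ and obtain
  \begin{align}\label{eq:outer}
    \supp u(t)\subseteq\ol{B_{1+3h}(0)}\qquad\text{for all $t\ge t_0+T_1$}.
  \end{align}
  In particular, the support eventually lies in $\ol{B_2(0)}$. Using Lemma~\ref{lm:korn} again, now with $L=2$, we find $\lambda_0=\lambda_0(n)>0$ and $K_2=K_2(n,a)>0$ with $\delta(t)\le K_2e^{-\lambda_0t}$ for all $t\ge0$.

  By \eqref{eq:L1}, and by \eqref{eq:outer} with $t_0=t-T_1$, both $\|u(t)-\one_B\|_{L^1}$ and $\sup\{(|x|-1)_+\mid x\in\supp u(t)\}$ decay exponentially at rates depending only on $n$.
  If $x\in\ol B$ has distance $s$ from $\supp u(t)$, then $\min\{s,1\}^n\le C|B\cap B_s(x)|\le C\|u(t)-\one_B\|_{L^1}$. This completes the proof of \eqref{eq:exp}.

  Finally, the exponent in \eqref{eq:cond} equals $2$ for $n=2$ and $\frac12$ for $n=3$. In these dimensions, \eqref{eq:cond} thus holds for every compactly supported $u_0$ once $a$ is large enough.
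\end{proof}

\end{document}
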